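\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
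\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\coker}{\operatorname{coker}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Graphs over a space]{Classification theorems for graphs over a space\\ and bundles of Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of finite directed graphs equipped with a map to a space $Y$, up to graph moves. We prove that the moduli space of transitive graphs with a given linear invariant has the homology of the loop space of Waldhausen's $A(Y)$, and we classify their essential sink extensions in the same sense. For $Y=K(\Z,3)$ this is a Dixmier--Douady theory for simple Cuntz--Krieger algebras together with their diagonals. In particular, it determines all characteristic classes of bundles with fibre $(\cO_2,\cD_2)$.
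\end{abstract}
\maketitle

Many graphs can have the same $C^*$-algebra, and the geometric approach to classification tries to explain this by moves on the graphs. Raeburn, Tomforde and Williams \cite{RTW} carried this out for graphs obtained by attaching sinks to a fixed graph with vertex matrix $A$. Their invariants are the classes of the Wojciech vectors in $\coker(A-I)$, and their main move is outsplitting. All unital graph algebras have since been classified by moves \cite{ERRS}. If we also keep track of the diagonal subalgebra $\cD_E$, a further invariant appears: by \cite{F,MM}, simple Cuntz--Krieger algebras are classified up to diagonal-preserving stable isomorphism by $\coker(I-A)$ and $\det(I-A)$.

These theorems concern one algebra at a time. Bundles of algebras are governed by the automorphism group, whose homotopy groups for a Kirchberg algebra are given by $KK$-theory \cite{D}; for example, $\Aut\cO_2$ is contractible \cite{DP}. Here we consider bundles of pairs $(C^*(E),\cD_E)$. Such a bundle is a family of twisted groupoids, and a twist is a map to $K(\Z,3)$. In the same way, a labelling of the edges by a discrete group $\pi$ is a map to $B\pi$; for finite $\pi$, single labelled graphs were classified in \cite{BS}. We shall therefore work with graphs over an arbitrary space.

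Suppose $Y$ is a connected space with finitely generated fundamental group $\pi$, and let $R=\Sigma^\infty_+\Omega Y$. The algebraic $K$-theory of $R$ is Waldhausen's $A(Y)$ \cite{W}. A \emph{graph over $Y$} is a finite directed graph $E$ with a map $|E|\to Y$. It is \emph{transitive} if it is strongly connected, is not a single cycle, and the closed paths at a vertex represent every element of $\pi$. Its vertex matrix $A$ has entries in $R$, and its linear invariant is the cofibre $M_E$ of $I-A$. Let $\cF$ be the space whose points are transitive graphs over $Y$, whose paths are moves and homotopies, and so on (see Definition~\ref{defF} and Theorem~\ref{unique}). Let $\cF_M$ be the homotopy fibre of $E\mapsto M_E$ over an $R$-module $M$. Recall that a map is \emph{acyclic} if its homotopy fibres have the integral homology of a point.

\begin{theorem*}
Let $Y$ and $R$ be as above.
\begin{enumerate}
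\item If $M$ is the cofibre of a map $R^m\to R^m$, there is an acyclic map
\[
\tau:\cF_M\to\Omega A(Y).
\]
\item If $E$ is transitive, the Wojciech vectors define an acyclic map from the space of essential $n$-sink extensions of $E$ to $\Map_R(M_E,\Sigma R^n)$.
\item Give the group $\Aut(\cO_2,\cD_2)$ of diagonal-preserving automorphisms the point-norm topology. There is an acyclic map
\[
B\Aut(\cO_2,\cD_2)\to\Omega_0A(K(\Z,3)),
\]
and $H^*(B\Aut(\cO_2,\cD_2);\Q)$ is a polynomial algebra on classes $\kappa_k$ of degree $2k$ and $\lambda_k$ of degree $4k$, for $k\geq1$.
\end{enumerate}
\end{theorem*}

The map $\tau$ is the determinant of $I-A$, computed in families. For example, when $Y=K(\Z,3)$ we have $\pi_0\Omega A(Y)=\{\pm1\}$, and the two components of $\cF_0$ are those of the graph with one vertex and two loops and of its Cuntz splice. Part (3) describes the first of these components. It shows that although every $\cO_2$-bundle over a finite complex is trivial, bundles with a diagonal have infinitely many independent characteristic classes. Note that the classification is homological: it determines $\cF_M$ up to Quillen's plus construction, not its homotopy type.

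Several ideas in the proof come from elsewhere. Wagoner \cite{Wa} proved that a space of Markov partitions is contractible and related it to $K_2$; Theorem~\ref{unique} is an analogue for flow equivalence, and uses the synchronisation phenomenon of \cite{BCMNO}. Symmetric monoidal categories were used to compute the homology of topological full groups by Szymik and Wahl \cite{SW} and by Li \cite{L}. Our spaces classify these categories themselves, rather than their objects. The $K$-theoretic input is Volodin's model \cite{Su,FOV}. Matrices of finite sets were related to $A(*)$ in \cite{BDRR}, and the form of part (1) follows the theorem of Cohen and Madsen on surfaces in a background space \cite{CM}.

In \S\ref{basic} we attach a monoid to each graph over $Y$. In \S\ref{moves} we show that the graphs with a given monoid are related by a contractible space of moves. We prove part (2) in \S\ref{sinks}, construct $\tau$ in \S\ref{det}, and prove part (1) in \S\ref{main}. The last section contains the application to $C^*$-algebras, including part (3).

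\section{Graphs over a space and the basic constructions}\label{basic}

Categories are $\infty$-categories, and colimits and fibres are homotopy colimits and fibres. We write $|\cC|$ for the classifying space of $\cC$. A \emph{family} in $\cC$ is a functor from a finite poset; after subdivision, every map from a finite complex to $|\cC|$ comes from a family. Acyclic maps are those which induce isomorphisms in homology with all local coefficients. They are closed under composition, pullback and colimits, and a map to a space with abelian fundamental groups factors uniquely through any acyclic map with the same source.

We shall use the following calculus of fractions. If every under-category $\cC_{a/}$ is a directed poset and $X$ is a diagram of spaces on $\cC$, then
\begin{equation}\label{fractions}
\text{the fibre of $\colim\nolimits_{\cC}X\to|\cC|$ over $a$ is $\colim\nolimits_{\cC_{a/}}X$.}
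\end{equation}
Indeed, by cofinality the last expression is a local system in $a$, and it has the same colimit as $X$. Taking $X=\Map(b,-)$ computes the path spaces of $|\cC|$.

All graphs are finite. We write $Z(i)$ for the space of paths from $i$ which are infinite or end at a sink, $E^\infty$ for the union of the $Z(i)$, and $\cH_E$ for the graph groupoid, whose compact open bisections are the piecewise prefix replacements. The graph $E^{[m]}$ has the paths of length $m$ as vertices and those of length $m+1$ as edges. Fix a simplicial group $G$ with $BG\simeq Y$. Once the vertices have been moved to the base point, a map $|E|\to Y$ is given by \emph{labels} $c(e)\in G$ for $e\in E^1$.

\begin{definition}
A \emph{monoid} is an $E_\infty$-monoid with an action of $G$; we call its points \emph{objects}. We write $\N\{I\}$ for the free monoid on objects $v_i$ ($i\in I$), and $\cP[a\simeq b]$ for the result of freely adjoining a path from $a$ to $b$. The group completion $K(\cP)$ is a connective $R$-module, and $K$ preserves colimits. For a graph $E$ over $Y$ we put
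\[
\cP_E:=\N\{E^0\}\Big[v_i\simeq\sum_{s(e)=i}c(e)v_{r(e)}:\ i\text{ is not a sink}\Big],\qquad M_E:=K(\cP_E).
\]
The sum on the right is the \emph{row} of $i$. To \emph{expand} a sum of vertices is to replace some summands by their rows, finitely many times. Base change along $G\to1$ forgets the labels, and is denoted by $\cP\mapsto\overline\cP$.
\end{definition}

For an ample groupoid $\cH$, let $\overline\cP(\cH)$ be the groupoid whose objects are finite disjoint unions of compact open sets of units, and whose morphisms are bijections implemented by bisections. Suppose $\cH$ acts on the simplicial set $G$ through a locally constant cocycle $c$. We then let $\cP(\cH,c)$ be the colimit over $y\in\overline\cP(\cH)$ of the simplicial sets $C(y,G)$ of locally constant functions.

\begin{lemma}\label{model}
The monoid $\cP_E$ is the classifying space of the category of sums of vertices and expansions, and is equivalent to $\cP(\cH_E,c)$.
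\end{lemma}

\begin{proof}
Suppose first that $G$ is discrete. The category in question is the category of forests in the skew-product graph. It is the opposite of the symmetric monoidal envelope of a free operad, and so it is freely generated by one morphism from each non-sink vertex to its row. Since $|\cdot|$ is a left adjoint, its classifying space is $\cP_E$. The expansions of a given sum form a directed poset. By \eqref{fractions}, the classifying space is therefore the groupoid of pairs of forests modulo common expansion, which is $\cP(\cH_E,c)$. For general $G$, apply this in each simplicial degree and realise.
\end{proof}

In particular, a map $\cP_F\to\cP_E$ is an equivalence if it is one after forgetting labels. The summands of an object $y$ of $\overline\cP_E$ are its clopen subsets.

\begin{corollary}\label{rigid}
Let $c$ and $c'$ be labellings of a graph $E$ without sinks. The space of maps $\cP_{E,c}\to\cP_{E,c'}$ over the identity of $\overline\cP_E$ is the colimit over $m$ of the spaces of homotopies between the induced maps $|E^{[m]}|\to Y$.
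\end{corollary}

\begin{proof}
By the universal property of $\cP_{E,c}$ and Lemma~\ref{model}, such a map consists of $\theta\in C(E^\infty,G)$ and a path from $ex\mapsto\theta(ex)c'(e)$ to $ex\mapsto c(e)\theta(x)$. If $\theta$ depends on $m$ coordinates and the path on $m+1$, this is a homotopy on $|E^{[m]}|$.
\end{proof}

An object is \emph{full} if every object is a summand of it. For minimal groupoids without labels, the homology isomorphism in the next result is due to Li \cite{L}.

\begin{proposition}\label{full}
Suppose $\cP=\cP(\cH,c)$ has an object $w_0$ with clopen subsets $w_0\supset w_1\supset\cdots$ which shrink to a point, and that each $w_k\setminus w_{k+1}$ is full. Then the map from the space of full objects to $\Omega^\infty K(\cP)$ is acyclic. In particular, each element of $\pi_0K(\cP)$ is the class of a full object, which is unique up to isomorphism.
\end{proposition}

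\begin{proof}
A \emph{germ} in $y$ is a point in the colimit over $k$ of the spaces of embeddings $w_k\to y$. Let $\cP_p$ be the space of objects with $p+1$ germs at distinct points. These form a semi-simplicial space over the full objects. A full object has germs at infinitely many points, so a compact subset of a fibre of $|\cP_\bullet|$ can be coned off by a germ at a new point. Thus $|\cP_\bullet|$ is the space of full objects.

Removing the images of $w_k$ identifies $\cP_p$ with the telescope of $\cP$ along addition of the full objects $(p+1)(w_k\setminus w_{k+1})$. The group completion theorem, in the form of \cite{RW}, says that this telescope is acyclic over $\Omega^\infty K(\cP)$. Now realise.
\end{proof}

The proposition applies to $\cP_E$ whenever $E$ has a transitive subgraph from which every vertex can be reached.

\begin{definition}\label{defF}
We write $\cF$ for the space of monoids which are equivalent to $\cP_E$ for some transitive $E$, and $\cF_M$ for the fibre of $K$ over $M$.

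Suppose $J\subset E^0$ contains the sinks and meets every cycle. The \emph{contraction} of $E$ to $J$ is the graph $E'$ with vertices $J$, whose edges are the paths from $J$ to $J$ with no interior vertex in $J$. It inherits a map to $Y$, and we write $E'\leq E$. A graph is \emph{admissible} if it is obtained from a transitive graph by repeatedly adding sources. Admissible graphs and the relations $E'\leq E$ form a category $\cG$.
\end{definition}

When $E'\leq E$, each deleted vertex cancels against its own relation, so $\cP_{E'}\simeq\cP_E$. This gives a map $|\cG|\to\cF$. State splittings and symbol expansions are composites of contractions and their inverses, so flow equivalent unlabelled graphs are related by contractions \cite{PS}. Note also that $\cP_F\in\cF$ only if $F$ is admissible. For then every nonzero object is full, so the skew product of $F$ by $\pi$ is cofinal and has a cycle with an exit.

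\section{Uniqueness of presentations}\label{moves}

\begin{theorem}\label{unique}
The map $|\cG|\to\cF$ is an equivalence.
\end{theorem}

We need two ways of producing new graphs from a transitive graph $F$. A \emph{word system} is a finite set $S$ of finite paths such that every bi-infinite path contains one of them, and none occurs in another with further edges on both sides. The occurrences of $S$ in a bi-infinite path are then linearly ordered. Let $F_S$ be the graph with vertices $S$ whose edges are the paths spanned by two consecutive occurrences. Following the right-hand endpoints sends paths in $F_S$ to paths in $F$, and so makes $F_S$ a graph over $Y$. The induced map $\cP_{F_S}\to\cP_F$ is an equivalence: an infinite path is determined by its sequence of occurrences after the first, and a prefix replacement changes only finitely many of them.

If $S\subset S'$ then $F_S\leq F_{S'}$. If $F'\leq F$, then a word system in $F'$ is also one in $F$, with the same graph. The word system $F^0$ has graph $F$.

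\begin{lemma}\label{words}
Let $\Theta$ be a finite set of paths, none occurring in another. The poset $\cW(F,\Theta)$ of word systems containing $\Theta$ is contractible. If $\Theta=\emptyset$, so is the subposet of systems drawn from any set of paths which is closed under extension and contains all long paths.
\end{lemma}

\begin{proof}
For large $L$, the set $S_L$ consisting of $\Theta$ and all paths of length $L$ which avoid $\Theta$ is a word system. Given a finite subposet, let $\omega$ be a shortest path outside $\Theta$ which it uses. To each system containing $\omega$, add those extensions $\omega e$ which avoid $\Theta$. The result is a word system, since a member occurring in the interior of $\omega e$ would be shorter than $\omega$ and so lie in $\Theta$. Then delete $\omega$. Both operations preserve the order and are comparable with the identity. After finitely many such steps all the systems lie in some $S_L$.
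\end{proof}

A \emph{rectangle} in a transitive graph $E$ is a pair $(p,v)$, where $p$ and $v$ are nonempty clopen sets of left-infinite paths ending at a vertex and right-infinite paths starting there. A bi-infinite path $y$ \emph{hits} it at time $n$ if $y_{(-\infty,n)}\in p$ and $y_{[n,\infty)}\in v$. This hit \emph{precedes} a hit of $(p',v')$ at time $n'$ if $n\leq n'$ and $\delta=y_{[n,n')}$ satisfies
\begin{equation}\label{markov}
\delta v'\subset v\quad\text{and}\quad p\delta\subset p'.
\end{equation}
A \emph{Markov system} is a finite set of rectangles such that the hits of each $y$ are nonempty and linearly ordered. Consecutive hits again define a graph, whose paths are the $\delta$ satisfying \eqref{markov}. As for word systems, sending $(p,v)$ to the object $v$ identifies its unlabelled monoid with $\overline\cP_E$.

\begin{lemma}\label{rect}
For all large $L$, a finite poset of Markov systems can be deformed until every $p$ and $v$ is a cylinder of length $L$. Each step either deletes rectangles, or adds rectangles without changing the homotopy types of the graphs.
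\end{lemma}

\begin{proof}
Suppose every $v$ in use lies in a cylinder of length $k$. Among the rectangles for which $v$ does not lie in a cylinder of length $k+1$, choose $(p,v)$ with $v$ minimal and then $p$ maximal. Its \emph{pieces} are obtained by intersecting $v$ with the cylinders of length $k+1$. If a hit strictly follows a hit of $(p,v)$, then $\delta v'$ lies in a cylinder of length $k+1$, either because $\delta$ is nonempty or by our choice. So we may add the pieces to every system containing $(p,v)$, and each is hit immediately after $(p,v)$. A new vertex thus receives exactly one edge, and the homotopy type is unchanged. Now delete $(p,v)$, and repeat. Eventually each $v$ is a cylinder of length $L$. The sets $p$ are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Fix a transitive graph $E$. The fibre over $\cP_E$ is $|\cM|$, where $\cM$ is the category of admissible graphs $F$ with an equivalence $\cP_F\simeq\cP_E$. We must show that a family $\{F_\alpha\}$ in $\cM$ is null-homotopic. Contracting to the vertices which lie on cycles, we may assume each $F_\alpha$ is transitive.

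First consider one such $F$, and identify $\overline\cP_F$ with $\overline\cP_E$. Write each vertex of $F$ as a sum of vertices of $E$. A long path $\gamma$ in $F$ embeds $v_{r(\gamma)}$ in one summand of $v_{s(\gamma)}$. Removing the longest common prefix of the image leaves an embedding $\iota_\gamma$ of $v_{r(\gamma)}$ in some $Z(x)$, $x\in E^0$. Every edge of $F$ acts as a prefix replacement on all small cylinders of $E$, so $\iota_{e\gamma}=\iota_\gamma$ when $\gamma$ is long. Call $\omega$ \emph{synchronising} if $\iota_\gamma$ is the same for all long $\gamma$ ending in $\omega$. This does not depend on our choices, holds for all long $\omega$, and is preserved by extending $\omega$ and by passing from $F'$ to $F\geq F'$.

The pairs $(\alpha,S)$ with $S\in\cW(F_\alpha,\emptyset)$ form a poset which maps to $\cM$ and contains our family. By Lemma~\ref{words}, it is equivalent to the subposet where $S$ consists of synchronising paths. We may therefore assume that every vertex of every $F_\alpha$ is synchronising.

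For such an $F$, the embeddings $\iota$ identify each $v_i$ with a clopen subset of some $Z(x_i)$. Write each $Z(x)$ as a sum of vertices of $F$, and call the embeddings $v_i\to Z(x)$ given by paths in $F$ \emph{balls}. All but finitely many balls have the form $y\mapsto\delta y$ for a path $\delta$ in $E$. Prefixing by an edge of $E$ is an embedding in $\overline\cP_F$, so it matches all but finitely many balls with balls. Hence for long $\delta$, whether $y\mapsto\delta y$ is a ball with domain $v_i$ depends on boundedly many final edges of $\delta$. This defines a clopen set $p_i$. The hits of the rectangles $(p_i,v_i)$ on a path correspond to the nested sequence of balls containing it. They satisfy \eqref{markov} because a ball composed with a path of $F$ is a ball. So these rectangles form a Markov system, and they are unchanged by contraction.

Vertices with the same rectangle form a chain in which each edge is the only one leaving its source and the only one entering its range. Add a vertex at the end of each chain, and contract to the new vertices. This natural operation replaces $F$ by the graph of its Markov system. We may now apply Lemma~\ref{rect}. The maps to $Y$ are carried along throughout, since they restrict to contractions and extend uniquely over homotopy equivalences.

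At this point every $F_\alpha$ is a contraction of the graph $E^{[2L]}$ of all cylinders, but its map to $Y$ may differ from the one inherited from $E$. The two monoids are equivalent over the identity, naturally in $\alpha$. As $L$ increases, the resulting refinements of $F_\alpha$ are cofinal with the graphs $F_\alpha^{[m]}$. Since the family is finite, Corollary~\ref{rigid} shows that for large $L$ the equivalences come from a natural homotopy between the two maps to $Y$. The family is then bounded above in $\cM$ by $E^{[2L]}$, and so is null-homotopic.
\end{proof}

\section{A classification for essential extensions}\label{sinks}

Let $\cZ=\cZ_1\oplus\dots\oplus\cZ_n$, where each $\cZ_k$ is the monoid of a single sink or of a transitive graph. For a graph $E$ and a \emph{Wojciech vector} $W\in\cZ^{E^0}$ which vanishes at the sinks of $E$, put
\[
\cQ_W:=(\N\{E^0\}\oplus\cZ)[v\simeq Av+W],
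\]
with no relations at the sinks. This is the monoid of a graph, and killing $\cZ$ gives $\cP_E$. If $E$ is transitive and $W$ has a nonzero component in each $\cZ_k$, we call $\cZ\to\cQ_W\to\cP_E$ an \emph{essential extension}. We write $\Ess(E,\cZ)$ for the space of diagrams which are equivalent to one of these. Wojciech vectors can be transported along contractions in both directions, so by Theorem~\ref{unique} this space depends only on $\cP_E$. When every $\cZ_k$ is free, it is the space of essential $n$-sink extensions.

\begin{theorem}\label{ess}
Let $E$ be transitive.
\begin{enumerate}
\item If every $\cZ_k$ is free, then $\cQ\mapsto K(\cQ)$ is an acyclic map from $\Ess(E,\cZ)$ to the space $\Map_R(M_E,\Sigma R^n)$ of extensions of $M_E$ by $R^n$.
\item If every $\cZ_k$ comes from a transitive graph for which $I-A$ is invertible over $\Z[G_0]$, then $\Ess(E,\cZ)$ is acyclic.
\end{enumerate}
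\end{theorem}

\begin{lemma}\label{tele}
For any $E$ and $W$, the fibre of $\cQ_W\to\cP_E$ over a sum of vertices $a$ is the telescope of $\cZ$ along addition of $aW,aAW,aA^2W,\dots$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{model}, $\cQ_W$ is the colimit of copies of $\cZ$ over the category of sums of vertices and expansions, where expanding $v_i$ adds $W_i$. Apply \eqref{fractions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ess}]
An \emph{outsplitting} replaces a summand $k$ of $W$ by $Ak$, as in \cite{RTW}. It induces an equivalence of extensions, since it amounts to removing $k$ from the generators. Let $\mathcal S$ be the category of Wojciech vectors and iterated outsplittings. A morphism $W\to W'$ is a vector $k$, consisting of everything which was split, with an isomorphism $k+W'\simeq Ak+W$. The isomorphism sends each point of $k$ to a point of $W$ or to a ``parent'' in $k$, and we require every chain of parents to end in $W$. The under-categories of $\mathcal S$ are directed posets, in which the vectors $A^mW$ are cofinal.

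By the universal property of $\cQ_W$ and Lemma~\ref{tele}, a map of extensions $\cQ_W\to\cQ_{W'}$ is given, for some $m$, by objects $A^mv+k$ and an isomorphism
\[
k+A^mW'\simeq Ak+W.
\]
An infinite chain of parents would give a point of the $\cZ$-part of $\cQ_{W'}$ which follows an infinite path in $E$, and this cannot happen for an equivalence. So the space of equivalences is $\colim_m\Map_{\mathcal S}(W,A^mW')$. By \eqref{fractions}, $\Ess(E,\cZ)$ is a union of components of $|\mathcal S|$. It splits as a product, and we may assume $n=1$.

Let $E^t$ be the transposed graph and $Z$ the graph of $\cZ$. As in Lemma~\ref{model}, \eqref{fractions} identifies $|\mathcal S|$ with $\cP(\cH_{E^t}\times\cH_Z,c)$, where the two factors act on $G$ from opposite sides. Since $E$ is transitive, the nonzero objects are full. So by Proposition~\ref{full}, $\Ess(E,\cZ)$ is acyclic over the group completion.

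In case (1), $|\mathcal S|$ is the monoid of $E^t$. Its group completion is the quotient of $\Omega^\infty R^{E^0}$ by the action $W\mapsto W+(A-I)k$, which is $\Map_R(M_E,\Sigma R)$, and the class of $W$ is the extension $K(\cQ_W)$.

In case (2), in each simplicial degree we have the category $\overline\cP(\cH)$ for the groupoid $\cH$ of a row-finite $2$-graph, namely a skew product of $E^t\times Z$. The homology of its $K$-theory spectrum is $H_*(\cH)$ \cite[Theorem~A]{L}. This is the homology of the Koszul complex of $I-A_1$ and $I-A_2$, where $A_1,A_2$ are the two vertex matrices \cite{FKPS}. One of these operators is invertible, so the group completion is contractible.
\end{proof}

\section{$K$-theory and the determinant}\label{det}

Let $\cB$ be a monoid under $\N\{I\}$ and $\sigma$ a partial order on the finite set $I$. A \emph{$\sigma$-structure} on $\cB$ consists of objects
\[
a_i\in\cB_{<i}:=\cB[v_j\simeq a_j:j<_\sigma i]\qquad(i\in I),
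\]
which we again call rows. These structures form a space $\cV_\sigma(\cB)$, which is an iterated fibration with fibres $\cB_{<i}$. It is functorial in $\cB$ and under enlargement of $\sigma$. We put $\cV_I(\cB):=\colim_\sigma\cV_\sigma(\cB)$. Each point of $\cV_I(\cB)$ has a \emph{total monoid} $\cB[v_i\simeq a_i:i\in I]$.

Fix a cofibre $M$ of a map $R^m\to R^m$. The $m$ generators and their negatives give a map $R^{I_0}\to M$ whose fibre is free of rank $|I_0|$. Choose a countable set $\Lambda\supset I_0$ and nonzero objects $a_\lambda\in\N\{I_0\}$, for $\lambda\notin I_0$, which represent each element of $\pi_0M$ infinitely often. For finite $I$ with $I_0\subset I\subset\Lambda$ we obtain $R^I\to M$, with free fibre $L_I$.

Let $\cF_I$ be the space of $\cP\in\cF$ with nonzero objects $(v_i)_{i\in I}$ and an equivalence $K(\cP)\simeq M$ under $R^I$. Let $\cV_I$ be the pullback of $\cV_I(\N\{I\})$ to $\cF_I$ along the total monoid, and let $V_I$ be the fibre of $\cV_I(R^I)$ over $R^I\to M$. We have maps
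\begin{equation}\label{zigzag}
\cF_M\leftarrow\cF_I\leftarrow\cV_I\rightarrow V_I,
\end{equation}
and the first is acyclic by Proposition~\ref{full}. We enlarge $I$ by adding rows $a_\lambda$ which are incomparable with the others. Write $\Omega$ for $\Omega A(Y)=\Omega BGL(R)^+$.

\begin{proposition}\label{volodin}
There is an acyclic map $V:=\colim_IV_I\to\Omega$.
\end{proposition}

\begin{proposition}\label{pres}
The map $\colim_I\cV_I\to\colim_I\cF_I$ is an equivalence.
\end{proposition}

Since $\Omega$ has abelian fundamental groups, these propositions and \eqref{zigzag} define the \emph{determinant} $\tau:\cF_M\to\Omega$. The first is a version of the comparison between Volodin's and Quillen's $K$-theories \cite{Su,FOV}. We include a proof, along Suslin's lines, for the model used here.

\begin{proof}[Proof of Proposition~\ref{volodin}]
A point of $\cV_\sigma(0)$ is a $\sigma$-filtered $R$-module $L$ whose subquotients are identified with $R$. After subtracting $v_i$ from $a_i$, a point of $\cV_\sigma(N)$, for a connective module $N$, is such an $L$ with a map $L\to N$. Thus $V$ is the fibre of $X\to BGL(R)$, where $X:=\colim_I\cV_I(0)$.

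We claim that $X$ is acyclic. For a connected module $N$, let $X(N)$ be the colimit of the connected spaces $\cV_S(N)$ over the finite ordered subsets $S\subset\Q$. Suppose that $\tilde H_iX(N)=0$ for all $N$ and all $i<d$. Cutting $\Q$ into two intervals gives a sum $\mu:X(N)\times X(N)\to X(N)$. A filtered shear of $L\oplus L$ carries $(f,f)$ to $(f,0)$. So $\mu(y,y)\simeq\mu(y,\rho y)$, where $\rho$ replaces $f$ by $0$. Every class is supported in the right-hand interval of some cut, so the K\"unneth formula gives $\rho_*=1$ on $H_d$. That is, $H_dX(N)=H_dX(0)$.

For any cut, $X(0)$ fibres over the structures on the left interval, with a section and with fibres $X(N)$. Hence $\mu_*$ maps $H_dX(0)\oplus H_dX(0)$ onto $H_dX(0)$, and its inverse is given by taking submodule and quotient. So a class supported on $S$ is a sum of classes supported on single points, and is zero. Thus every $X(N)$ is acyclic. For the lexicographic order $\sigma\times\Q$, the space $\cV_{\sigma\times\Q}(0)$ is an iterated fibration with fibres $X(N)$. The stabilisation $\cV_I(0)\to\cV_{I\times\Q}(0)$ therefore factors through the acyclic space $\colim_\sigma\cV_{\sigma\times\Q}(0)$, and the claim follows.

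The map $X\to BGL(R)^+$ is now uniquely null-homotopic, and this gives $V\to\Omega$. It is bijective on components because $\pi_1X$ maps onto the elementary group $E(\Z\pi)$. The stabilisation $V_I\to V_{I\cup\lambda}$ is homotopic to the maps which put $\lambda$ at the top or at the bottom of the order. These are invariant up to homotopy under elementary matrices in the new row and the new column respectively. So each element of $E(\Z\pi)$ acts on compact subsets of $V$ trivially up to homotopy.

Let $\tilde B\to BGL(R)$ be pulled back from the $2$-connected cover of $BGL(R)^+$. Its fundamental group is a perfect central extension of $E(\Z\pi)$, and is therefore a quotient of $\pi_1X$. The fibre $\tilde V$ of $X\to\tilde B$ is the pullback to $V$ of the universal cover $\tilde\Omega$ of a component of $\Omega$. Each element of $\pi_1\tilde B$ acts on each class in $H_*\tilde V$ as some central deck transformation does. Commutators thus act trivially, and hence so does the whole group. It also acts trivially on $H_*\tilde\Omega$, and so, being perfect, on $H_*(\tilde\Omega,\tilde V)$. The total spaces of both fibrations over $\tilde B$ are acyclic, so the relative Serre spectral sequence gives $H_*(\tilde\Omega,\tilde V)=0$.
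\end{proof}

\begin{proof}[Proof of Proposition~\ref{pres}]
A point of the target is a monoid $\cP$ with objects $(v_\lambda)_{\lambda\in\Lambda}$, among which every nonzero isomorphism class occurs infinitely often. Let $\Pi=\colim\Pi_I$ be the fibre over it. A \emph{presentation on $J$} is a graph $T$ over $Y$ with vertex set $J\subset\Lambda$, with an equivalence $\cP_T\simeq\cP$ under $\N\{J\}$. A \emph{$\sigma$-expansion} of $T$ expands each row $i$ using only rows $j<_\sigma i$. By Lemma~\ref{model} and induction on $|I|$, the part of $\Pi_I$ coming from $\cV_\sigma$ is the classifying space of the category of presentations on $I$ and $\sigma$-expansions. This category lies over the poset of unlabelled presentations, and labels push forward along expansions. The same induction shows that two $\sigma$-expansions of $T$ have a common $\sigma$-expansion.

\emph{Step 1: elementary expansions} (compare \cite{St}). For a set $N$ of edges of $T$ containing no cycle, let $T_N$ be obtained by expanding until no path ends with an edge of $N$. Let $\Delta$ be the simplicial complex of unlabelled presentations on $I$ whose simplices are
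\[
S=\{T_0,\dots,T_p\},\qquad T_k=(T_0)_{N_k},\qquad\emptyset=N_0\subsetneq\dots\subsetneq N_p.
\]
Write $T(S):=T_0$, and let $\sigma_S$ be the order generated by $r(e)<s(e)$ for $e\in N_p$. We claim that $\Pi_I$ is equivalent to its part over $\Delta$.

It is enough to prove this for a fixed $\sigma$ and the simplices with $\sigma_S\subset\sigma$. Consider a finite set of presentations which has a most expanded element $T'$ and contains all intermediate expansions. Let $T\neq T'$ be a least expanded element, and let $N$ be the set of edges of $T$ which do not end any edge of $T'$. Then $N$ contains the edges expanded in a maximal changed row, so it is nonempty. The link of $T$ is the poset of nonempty subsets of $N$, which is contractible. We can therefore remove the elements one at a time until only $T'$ is left, and the claim follows.

\emph{Step 2: discarding sources.} Suppose we have a family of presentations $T_\alpha$ on sets $J_\alpha$, with orders $\sigma_\alpha$. Suppose that for $\alpha\leq\beta$:
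\begin{itemize}
\item $J_\beta\subset J_\alpha$, and $J_\alpha\setminus J_\beta$ consists of sources which are not below any vertex;
\item $\sigma_\alpha|_{J_\beta}\subset\sigma_\beta$, and $T_\beta$ is a $\sigma_\beta$-expansion of $T_\alpha|_{J_\beta}$.
\end{itemize}
We call this a \emph{triangular family}. It defines a map to $\Pi$, as follows. Given a chain of indices, use the order generated by their $\sigma_\alpha$ and by putting each $J_\alpha$ below its complement. This divides a large finite subset of $\Lambda$ into layers. Complete the last presentation of the chain by giving each missing vertex a row in the monoid generated by the lower layers. That monoid is equivalent to $\cP$, so the space of completions is contractible. It is also functorial in the chain, and this gives the map.

\emph{Step 3: contractions.} Let $\cM^\Lambda$ be the category of presentations on finite subsets of $\Lambda$, and contractions. We claim it is contractible. Given a family $\{F_\alpha\}$ in $\cM$, choose for each vertex of each $F_\alpha$ a new name $\lambda$ and an isomorphism with $v_\lambda$. To a chain with top element $\beta$ assign the graph $F_\beta$, with each vertex replaced by a string of copies, one for each name it receives from the chain. This lifts the subdivided family to $\cM^\Lambda$. If the family already had names, adding one more copy with the old name gives a homotopy between the two lifts. So the claim follows from Theorem~\ref{unique}.

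Consider triples $F''\leq F'\leq F$ in $\cM^\Lambda$, with vertex sets $J''\subset J'\subset J$. Let morphisms decrease $J''$ and $J$ and increase $J'$. This category is a subdivision of $\cM^\Lambda$, so it is contractible. Expand every row of $F$ until it reaches $J''$, and put $j<i$ if $j\in J'\setminus J''$ and some path from $i$ to $j$ avoids $J''$ after leaving $i$. This defines a triangular family $\Psi$, whose map to $\Pi$ is null-homotopic on compact sets.

\emph{Step 4: comparison.} For a simplex $S$ of $\Delta$, let $U_S^+$ be the graph on $I\sqcup(I\times S)$ with strings
\[
(i,T_p)\to\dots\to(i,T_0)\to i,
\]
and, for each edge $e:i\to j$ of $T_0$, an edge $i\to(j,T_k)$, where $k$ is the largest index with $e\notin N_k$. Let $U_S$ be its contraction to $I\times S$. Then $U_{S'}\leq U_S$ for $S'\subset S$. Over a finite subcomplex of $\Delta$ we can give the $(i,T)$ distinct names in $\Lambda\setminus I$, and so $U$ maps to $\cM^\Lambda$. It remains to show that $\Psi\circ U$ is homotopic to the inclusion. On triples $S''\subset S'\subset S$, the inclusion is the triangular family $(T(S''),\sigma_{S'})$.

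Let $D(S'',S)$ be $U^+_{S''}$ together with the vertices of $I\times(S\setminus S'')$, each joined by one edge to the next vertex of $U^+_{S''}$ in its string. We use two orders. In $\rho_1$, each vertex of $I\times S'$ is below the earlier vertices of its string and below all of $I$, and $I$ is ordered by $\sigma_{S'}$. In $\rho_2$, we put $b<a$ if $b\in I\cup(I\times(S'\setminus S''))$ and some path from $a$ to $b$ in $D(S',S)$ avoids $I\times S''$ after leaving $a$.

When $S''$ decreases, $D=D(S'',S)$ is expanded through the dropped vertices. The row of $i\in I$ is also expanded through those $j\in I$ which it now reaches without meeting $I\times S''$, and these satisfy $j<_{\sigma_{S'}}i$. So $D$ is a triangular family for $\rho_1$, for $\rho_2$, and hence for $\rho_1\cap\rho_2$.

Let $D_1$ and $D_2$ be obtained by expanding the rows of $D$ until they reach $I$ and $I\times S''$ respectively. Let $\rho_3$ consist of the relations $b<a$ of $\rho_2$ with $b\notin I$. We have homotopies of triangular families
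\[
(D_1,\sigma_{S'})\to(D_1,\rho_1)\leftarrow(D,\rho_1\cap\rho_2)\to(D_2,\rho_2)\leftarrow(D_2,\rho_3).
\]
Deleting the sources $I\times S$ on the left gives the inclusion, and deleting the sources $I$ on the right gives $\Psi\circ U$. Paths in all these graphs map compatibly to paths in $T(S)$, so the labels are carried along. Thus $\Pi$ is contractible.
\end{proof}

\section{A classification for transitive graphs}\label{main}

\begin{theorem}\label{class}
The determinant $\tau:\cF_M\to\Omega A(Y)$ is acyclic.
\end{theorem}

The idea is to attach a small graph which does not change $K(\cP)$ but makes every row full, so that Proposition~\ref{full} applies. We then show that every family already contains such graphs.

Choose $g_1,\dots,g_r\in G_0$, with $r\geq1$, which generate $\pi$ as a monoid. Put
\[
\cN:=\N\{x,w,t\}\Big[x\simeq2x+w,\ \ w\simeq t+\sum_jg_j(x+w)\Big].
\]
The object $z:=x+w$ is full and has class zero, and $t$ induces $R\simeq K(\cN)$. From now on, $\cZ$ is the monoid of the transitive graph obtained by deleting $t$. It satisfies the hypothesis of Theorem~\ref{ess}(2). By Proposition~\ref{full} there is a map $\cZ\to\cN$ which sends both vertices to $z$, and we fix one.

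Let $\cC_p$ be the space of essential extensions $\cQ$ of monoids in $\cF$ by $\cZ^{p+1}$, together with full objects $u_0,\dots,u_p$ of $\cQ$. We can glue $\cN$ to $\cQ$ along the $k$th copy of $\cZ$, identifying $t$ with $u_k$. The new vertices lie in the transitive part of the resulting graph, so these operations make $\cC_\bullet$ a semi-simplicial space. We have two maps
\[
\sharp,\,q:\cC_p\to\cF,
\]
where $\sharp$ glues at every index and $q$ kills $\cZ^{p+1}$. The first is an augmentation. Since $K(\sharp\cQ)\simeq K(\cQ)\simeq K(q\cQ)$, we can take fibres $\cC_{p,M}$ over $M$. The classes of the $u_k$ map $\cC_{p,M}$ to $(\Omega^\infty M)^{p+1}$, and we write $\cC_{p,y}$ for the fibre over $y$. By Theorem~\ref{ess}(2) and Proposition~\ref{full},
\begin{equation}\label{qacyclic}
q:\cC_{p,y}\to\cF_M\quad\text{is acyclic.}
\end{equation}

\begin{lemma}\label{local}
There is an essential extension $\cQ_0$ of a transitive graph by $\N\{s\}\oplus\cZ$, with full objects $v$ and $u$, such that gluing $\cN$ along $\cZ$ and $u$ gives
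\[
\mathcal L:=\N\{v,s\}\Big[v\simeq2v+\sum_jg_jv+s\Big]
\]
as a monoid under $\N\{v,s\}$.
\end{lemma}

\begin{proof}
Take a strongly connected graph $H$ with trivial labels and $\det(I-A_H)=1$, and a vertex $u$ of $H$. Add $s'+x+w$ to one row, where $s'$ is a sink, $x\simeq2x+w$ and $w\simeq u$. Without $s'$, this graph is strongly connected and has $\det(I-A)=-1$. By Franks' theorem \cite{F}, that $\coker(I-A)$ and $\det(I-A)$ are complete flow invariants, it is flow equivalent to one vertex with two loops. By Theorem~\ref{ess}(1) for trivial $G$, its monoid with the sink is $\N\{v,s'\}[v\simeq2v+s']$. By Proposition~\ref{full} for trivial $G$, we can write $v$ as a sum of vertices in $H^0\cup\{s'\}$, at least one of which is in $H^0$.

Now impose $s'\simeq\sum g_jv+s$. We obtain a graph with monoid $\mathcal L$ in which $H^0\cup\{s'\}$ spans a transitive subgraph. If we omit the relation at $w$, then $u$ is full and $x+w$ has class zero. So we may replace that relation by $w\simeq u+\sum g_j(x+w)$. We take for $\cQ_0$ the graph on $H^0\cup\{s',s\}$, with a vertex of $\cZ$ in place of $x+w$.
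\end{proof}

\begin{lemma}\label{lift}
Every map from a finite complex to $\cF$ lifts up to homotopy to $|\cC_\bullet|$.
\end{lemma}

\begin{proof}
By Theorem~\ref{unique}, the map comes from a family $\{F_\alpha\}_{\alpha\in P}$ of transitive graphs. Each $F_\alpha$ has two non-commuting closed paths $a,a'$ which are trivial in $\pi$, and hence infinitely many primitive ones, such as $a^ka'^k$ for $k\geq2$. Choose one, $b_\alpha$, for each $\alpha$, so that for every $\beta$ the periodic orbits $b_\alpha^\infty$ with $\alpha\leq\beta$ are distinct in $F_\beta$. By transitivity there are $r+3$ distinct non-periodic orbits $b_\alpha^\infty\gamma b_\alpha^\infty$ for which the classes of $\gamma$ in $\pi$ are $1,1,1,g_1,\dots,g_r$.

Put $\omega_\alpha:=b_\alpha^m$ with $m$ large. In any $F_\beta$, the chosen orbits for $\alpha$ contain no $\omega_{\alpha'}$ with $\alpha'\neq\alpha$. They give $r+3$ distinct first returns from $\omega_\alpha$ to itself, with the same classes in $\pi$. For all but the first, choose a path in $G$ from its label to the corresponding $1$ or $g_j$.

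Consider the poset of triples $(\theta,\beta,S)$, where $\theta$ is a nonempty chain in $P_{\leq\beta}$ and $S\in\cW(F_\beta,\{\omega_\alpha:\alpha\in\theta\})$. Morphisms decrease $\theta$ and increase $\beta$ and $S$. Forgetting $S$ and then $\theta$ are cocartesian fibrations with contractible fibres, the first by Lemma~\ref{words}. So this poset is equivalent to $P$.

In the graph $(F_\beta)_S$, omit the relations at $\omega_\alpha$ for $\alpha\in\theta$. In the resulting monoid, the chosen returns split the omitted row as
\[
2\omega_\alpha+\sum_jg_j\omega_\alpha+s_\alpha,
\]
and $s_\alpha\neq0$ because of the unused return. Increasing $\beta$ or $S$ does not change this monoid or these objects. Removing $\alpha$ from $\theta$ glues in $\mathcal L$ along $v=\omega_\alpha$ and $s=s_\alpha$.

Now glue in $\cQ_0$ at each $\alpha\in\theta$ instead. Apart from the copies of $\cZ$, this replaces a vertex and its loops by a transitive graph, so the result lies in $\cC_{|\theta|-1}$. By Lemma~\ref{local}, removing $\alpha$ from $\theta$ corresponds to a face map, and $\sharp$ gives back $\cP_{F_\beta}$. This is the required lift.
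\end{proof}

We next compute $\tau\circ\sharp$. Given $I$ and $y$, choose objects $u_k\in\N\{I\}$ which contain every $v_i$, and paths from their classes to $y_k$. Let $\cB'$ be obtained from $\N\{I\}$ by gluing in $p+1$ copies of $\cN$ along $t=u_k$, so that $K(\cB')\simeq R^I$.

Let $\cV^z_I$ be defined like $\cV_I$, but with base $\N\{I\}\oplus\cZ^{p+1}$, and with rows which contain a nonzero object from each copy of $\cZ$. Let $\cV'_I$ be defined with base $\cB'$ and full rows. The map $\N\{I\}\oplus\cZ^{p+1}\to\cB'$ induces $\cV^z_I\to\cV'_I$. The total monoid and the $u_k$ give $\cV^z_I\to\cC_{p,y}$, and the composite of this with $\sharp$ factors through $\cV'_I$.

\begin{lemma}\label{compare}
\begin{enumerate}
\item The map $\cV^z_I\to\cV_I$ is acyclic.
\item If $p=0$, the map $\cV'_I\to V_I$ is acyclic.
\item The composites $\cV'_I\to\cF_M\to\Omega$ and $\cV'_I\to V_I\to\Omega$ are homotopic up to a translation of $\Omega$ which does not depend on $I$.
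\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) it suffices to treat one order $\sigma$, and one row at a time. In (1), Lemma~\ref{tele} says that the choices of a row form a telescope of copies of $(\cZ\setminus0)^{p+1}$. This is acyclic by Proposition~\ref{full}, since $K(\cZ)=0$. In (2), every vertex of $\cB'_{<i}$ is reached from the transitive graph on $\{x,w\}$, so Proposition~\ref{full} applies directly.

For (3), give the copies of $x$ and $w$ names in $\Lambda$ with the right classes, and let $J$ be the enlarged set. Putting their rows at the bottom maps $\cV'_I$ to $\cV_J$, where $\tau$ is defined. After group completion we can make the new rows incomparable with the old ones, since $K(\cB')\simeq R^I$. The resulting map $V_I\to V_J$ is the stabilisation followed by an automorphism of $L_J$, whose class in $K_1(\Z\pi)$ is $(-1)^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
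By Lemma~\ref{compare}(2), (3) and Proposition~\ref{volodin}, $\tau$ is surjective in homology with any local coefficients. We prove injectivity by induction on the degree $d$. For $d=0$ we use integer coefficients. Once this case is done, $\tau$ is bijective on $\pi_0$ and surjective on $\pi_1$, and for $d>0$ it suffices to use coefficients in $\Z[\pi_1\Omega]$. In either case we know that $H_i(\Omega,\cF_M)=0$ for $i\leq d$.

By \eqref{qacyclic}, the map $\tau\circ\sharp$ on $\cC_{p,y}$ factors as $\tau'\circ q$. By Lemma~\ref{compare}(1) and (3), $\tau'$ agrees with a fixed translate of $\tau$ on every $\cV_I$. Since $\colim\cV_I\to\cF_M$ is acyclic, it follows that $H_i(\Omega,\cC_{p,y})=0$ for $i\leq d$, where the relative groups are those of $\tau\circ\sharp$.

Now consider the semi-simplicial map
\[
\cC_{\bullet,M}\to\Omega\times(\Omega^\infty M)^{\bullet+1}.
\]
The realisation of the target is $\Omega$. By the Serre spectral sequence over $(\Omega^\infty M)^{p+1}$, the relative homology of each level vanishes in degrees at most $d$, and in degree $d+1$ it is generated by the fibres. The spectral sequence of the skeleta then shows that $H_{d+1}(\Omega,|\cC_{\bullet,M}|)$ is generated by the groups $H_{d+1}(\Omega,\cC_{0,y})$. By Lemma~\ref{lift}, $|\cC_{\bullet,M}|\to\cF_M$ is surjective in homology. So the kernel of $\tau_*$ in degree $d$ is generated by classes $\sharp_*\xi$, where $\xi\in H_d(\cC_{0,y})$ and $\tau_*\sharp_*\xi=0$.

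For such a $\xi$, the class $q_*\xi$ comes from some $\eta\in H_d(\cV_I)$. By Lemma~\ref{compare}(3), the image of $\eta$ in $H_d(\Omega)$ is zero. By Proposition~\ref{volodin}, we can enlarge $I$ so that its image in $H_d(V_I)$ is zero. (For $d>0$ we may take $\eta$ to be supported on a connected set, so the choice of homotopies changes these images only by deck transformations.) Lift $\eta$ to $\eta^z\in H_d(\cV^z_I)$. By \eqref{qacyclic}, $\eta^z$ maps to $\xi$. By Lemma~\ref{compare}(2), it maps to zero in $H_d(\cV'_I)$. Since $\sharp$ factors through $\cV'_I$, we have $\sharp_*\xi=0$, and the induction is complete.
\end{proof}

\section{Bundles of Cuntz--Krieger algebras}\label{bundles}

We now take $Y=K(\Z,3)$, so that $G=B\T$ and $R=\Sigma^\infty_+\mathbb{CP}^\infty$. Let $E$ be a strongly connected graph which is not a single cycle, with the constant map to $Y$, and write $1$ for the object $\sum_iv_i$ of $\cP_E$.

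\begin{theorem}\label{cstar}
There is a map
\[
B\Aut(C^*(E),\cD_E)\to B\Aut_R(M_E,[1])
\]
whose fibre has one or two components, each of which admits an acyclic map to $\Omega_0A(K(\Z,3))$.
\end{theorem}

\begin{proof}
The automorphisms of a Cartan pair are those of its twisted groupoid \cite{Re}, and a $\T$-valued cocycle on $\cH_E$ is determined by an arbitrary continuous function on $E^\infty$. Hence
\[
\Aut(C^*(E),\cD_E)=C(E^\infty,\T)\rtimes\Aut\cH_E .
\]
The subgroup $C(E^\infty,\T)$ is open, because normalising partial isometries at distance less than $1$ have the same support. Up to weak equivalence we may replace it by the union of the tori of locally constant functions.

By Lemma~\ref{model}, $\cP_E$ is the classifying space of the topological groupoid whose morphisms are bisections weighted by locally constant $\T$-valued functions, and $G$ acts through the scalars. Our group acts on this groupoid and fixes $1$, so it maps to $\Aut(\cP_E,1)$. The summands of $1$ and the isomorphisms between them form the inverse semigroup of compact open bisections, so $\Aut(\overline\cP_E,1)=\Aut\cH_E$. By the proof of Corollary~\ref{rigid}, with $\theta$ held fixed, the fibre of $\Aut(\cP_E,1)\to\Aut\cH_E$ is $\Omega C(E^\infty,G)=C(E^\infty,\T)$. So our map is an equivalence.

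Thus $B\Aut(C^*(E),\cD_E)$ is a component of the space of monoids in $\cF$ with a nonzero object. By Proposition~\ref{full}, the fibre of that space over $(M_E,[1])$ is acyclic over $\cF_{M_E}$. The result now follows from Theorem~\ref{class}, since $\pi_0\Omega A(K(\Z,3))=K_1(\Z)$ has two elements.
\end{proof}

\begin{corollary}
If $\det(I-A)=\pm1$, there is an acyclic map
\[
B\Aut(C^*(E),\cD_E)\to\Omega_0A(K(\Z,3)).
\]
The rational cohomology of these spaces is $\Q[\kappa_k,\lambda_k:k\geq1]$, where $\kappa_k$ has degree $2k$ and $\lambda_k$ has degree $4k$. This applies in particular to $(\cO_2,\cD_2)$.
\end{corollary}

\begin{proof}
Here $M_E=0$, so the first statement is Theorem~\ref{cstar}. By \cite{AR}, $A(K(\Z,3))$ is rationally equivalent to $K(ku)$, and its rational homotopy groups have Poincar\'e series $1+t^3/(1-t^2)+t^5/(1-t^4)$. The rational cohomology of a connected loop space is freely generated by the duals of its rational homotopy groups.
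\end{proof}

\begin{remark}
If $Y$ is a compact smooth manifold, then $\Omega A(Y)$ is the product of $\Omega^{\infty+1}\Sigma^\infty_+Y$ and the space of stable $h$-cobordisms on $Y$ \cite{WJR}. So by Theorem~\ref{class}, the homology of that $h$-cobordism space is a direct summand of the homology of the space of transitive graphs over $Y$ with $I-A$ invertible.
\end{remark}

\end{document}
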